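\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\dv}{\mathop{\mathrm{div}}}

\begin{document}

\noindent\textbf{\Large Curvature-induced Robin bound states in Lipschitz \\[.2em] domains and their strong-coupling asymptotics}

\begin{quote}
We study the Laplacian with a strongly attractive Robin condition in domains of any dimension whose boundary, compact or not, is only Lipschitz. We show that $(\lambda_j(\beta)+\beta^2)/\beta$ has a limit in $[-\infty,\infty)$ for every $j$. It is minus the supremum of the mean curvature, measured by smooth surfaces touching the domain from outside; the only exception is an explicit number of states bound to convex corners of a planar domain. We also describe the remainder by an operator on the boundary. In the plane this is done whenever the curvature is bounded from above, the potential being a measure. For $C^{1,1}$ boundaries in any dimension the resulting error tends to zero and its order is optimal.
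\end{quote}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\section{Introduction}\label{s:intro}

A quantum particle confined to a region whose wall attracts it is described by the Laplacian with the Robin condition $\partial f/\partial n=\beta f$, $\beta>0$. A flat wall binds the particle with the energy $-\beta^2$ and leaves it free to slide along the surface. A bent wall binds more strongly at its convex parts, and these may trap the particle. Exner and Minakov \cite{EM}, building on Refs.~\cite{P13,EMP}, quantified the effect for a planar domain bordered by an infinite $C^4$ curve with a decaying curvature $\gamma$. If $\gamma^*=\max\gamma>0$, then each eigenvalue behaves as
\begin{equation}\label{EM}
\lambda_j(\beta)=-\beta^2-\gamma^*\beta+\OO\big(\beta^{2/3}\big)\,,\quad \beta\to\infty\,.
\end{equation}

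The formula has since been developed in several directions. Pankrashkin and Popoff extended it to any dimension, with $\gamma$ the sum of the principal curvatures \cite{PP15}, and then to $C^2$ boundaries with the remainder $o(\beta)$ \cite{PP16}. In the latter paper they also proved that $\lambda_j+\beta^2$ is the $j$-th eigenvalue of the boundary operator $-\Delta_\Gamma-\beta\gamma$ up to an error $\OO(\log\beta)$, or $\OO(1)$ if the boundary is $C^3$ and $\gamma$ attains its maximum. Kova\v{r}\'{\i}k and Pankrashkin \cite{KP} obtained the two terms for the ground state of $C^{1,1}$ domains. For $C^\infty$ boundaries there are estimates uniform in $j$ \cite{KKR,HK22} and, in the plane, complete expansions at a non-degenerate curvature maximum \cite{HK17}.

Much less is known below $C^{1,1}$, where tubular coordinates are no longer available. Convex corners change the leading term \cite{LP}, and Dietze and Pankrashkin \cite{DP} found a Lipschitz domain for which $\lambda_1/\beta^2$ has no limit. In a curvilinear polygon, the eigenvalues that follow the corner-induced ones were analyzed in Ref.~\cite{KOP} under additional geometric hypotheses. One of them is a non-resonance condition, which fails precisely for the openings $\frac\pi3,\frac\pi5,\dots$ \cite{P26}. The bound $\lambda_1\ge-\beta^2-\OO(\beta)$ was recently proved for exteriors of convex sets and related domains \cite{BKMP}.

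Our main result is that the second coefficient in \eqref{EM} exists, as an element of $(-\infty,+\infty]$, for every Lipschitz domain and every $j$. We determine it in all cases, resonant corners included. In particular, we find exactly which Lipschitz domains satisfy $\lambda_1=-\beta^2+\OO(\beta)$. The proof uses no coordinates adapted to a rough boundary; it joins three known devices. The first is the proof of trace inequalities by the divergence theorem, used with exponential trial functions in Refs.~\cite{GS,EM}. The second is the calibration of a graph by its vertically translated normal, familiar from minimal surface theory. The third is the passage from viscosity to weak supersolutions by infimal convolution, cf.~Ref.~\cite{JJ}.

The second result concerns the remainder. In the plane we identify it, with a small relative error, for all Lipschitz domains with curvature bounded from above; these may have, for instance, a dense set of concave corners. For $C^{1,1}$ boundaries in any dimension we reduce the errors $\OO(\log\beta)$ and $\OO(1)$ of Ref.~\cite{PP16} to $o(1)$. We do not obtain an effective operator in the presence of convex corners, nor below $C^{1,1}$ in dimensions $d\ge3$.

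Section~\ref{s:main} introduces the weak curvature and states the main theorem. The proof is given in Section~\ref{s:proof}, apart from the analysis of corners, which occupies Section~\ref{s:corner}. The effective operator is derived in Section~\ref{s:eff}, and Section~\ref{s:ex} contains examples showing the sharpness of the results.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Robin problem in a domain with Lipschitz boundary}\label{s:main}

Let $\Omega\subset\R^d$, $d\ge2$, be an open set with a nonempty boundary $\Gamma$. Throughout the paper we assume that
\begin{enumerate}[(i)]
\setlength{\itemsep}{-3pt}
\item each point of $\Gamma$ is the origin of a \emph{chart}. By this we mean Cartesian coordinates $(y,z)\in\R^{d-1}\times\R$, a cylinder $Z=\{|y|<r,\ |z|<(L+1)r\}$, and an $L$-Lipschitz function $\phi$ on $\R^{d-1}$ with $\phi(0)=0$, such that $Z^+:=Z\cap\{z>\phi(y)\}$ lies in $\Omega$ and coincides with $\Omega$ in some neighborhood of the graph $Z\cap\{z=\phi(y)\}$,
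\item the numbers $r$ and $L$ do not depend on the point.
\end{enumerate}
This covers all compact Lipschitz boundaries. It also covers the domains of Ref.~\cite{EM}, since distant parts of $\Gamma$ are allowed to approach each other from outside. Let $H_\beta$ be the self-adjoint operator in $L^2(\Omega)$ associated with the closed semibounded form
\[
q_\beta[f]=\int_\Omega|\nabla f|^2\,\d x-\beta\int_\Gamma|f|^2\,\d\sigma\,,\quad f\in H^1(\Omega)\,.
\]
By $\lambda_j=\lambda_j(\beta)$ we denote its $j$-th min-max value. It is the $j$-th eigenvalue whenever it lies below the essential spectrum.

The mean curvature of a smooth domain is understood as the sum of the principal curvatures, positive for a ball. We say that a smooth domain $D$ \emph{touches $\Omega$ from outside} at $x\in\Gamma$ if $x\in\partial D$ and $\Omega\subset D$ near $x$, and we put
\[
\gamma(x):=\sup\{\text{mean curvature of $D$ at $x$}:\ D \text{ touches $\Omega$ from outside at } x\}\,,
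\]
with $\sup\emptyset=-\infty$. For a $C^2$ boundary this is the usual mean curvature.

If $d=2$, we call $x\in\Gamma$ a \emph{convex corner} if $\Gamma$ has one-sided tangents at $x$ which enclose an interior angle $2\theta_x<\pi$. For $d\ge3$ no point is called a corner. We set
\[
\kappa(\theta):=\#\big\{n\in\N:\ (2n-1)\theta<\tfrac\pi2\big\}\,,\qquad K:=\sum_{\text{convex corners }x}\kappa(\theta_x)\,.
\]
Thus $K=0$ if $d\ge3$, and $K=\infty$ if there are infinitely many convex corners. Finally,
\[
\gamma^*:=\sup\{\gamma(x):\ x\in\Gamma\text{ is not a convex corner}\}\,,\qquad \gamma_\infty:=\limsup_{x\in\Gamma,\ |x|\to\infty}\gamma(x)\,,
\]
where $\gamma_\infty=-\infty$ if $\Gamma$ is compact. Sliding narrow paraboloids up to the graph of $\phi$ shows that $\gamma>-\infty$ on a dense set. Hence $\gamma^*\in(-\infty,+\infty]$ whenever $K<\infty$.

\begin{theorem}\label{t:main}
Under the assumptions (i) and (ii) we have, for every $j\in\N$,
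\begin{equation}\label{main}
\lim_{\beta\to\infty}\frac{\lambda_j(\beta)+\beta^2}{\beta}=\left\{\begin{array}{ll}-\infty&\text{if }\,j\le K\,,\\[.3em] -\gamma^*&\text{if }\,j>K\,.\end{array}\right.
\end{equation}
If $K=0$ and $\gamma^*<\infty$, then with a constant $C$ depending only on $d,r,L$,
\begin{equation}\label{lower}
\lambda_1(\beta)\ge-\beta^2-\gamma^*\beta-C\quad\text{for all }\,\beta>|\gamma^*|\,.
\end{equation}
If $\gamma_\infty<\gamma^*$, then each $\lambda_j(\beta)$ is a discrete eigenvalue for all $\beta$ large enough.
\end{theorem}

\noindent Consequently, $\lambda_1=-\beta^2+\OO(\beta)$ holds if and only if $K=0$ and $\gamma^*<\infty$, and it holds as soon as it does along one sequence $\beta\to\infty$. The situation of Ref.~\cite{EM} corresponds to $K=0$ and $\gamma_\infty=0<\gamma^*$.

\begin{remark}
{\rm No lower bound on the curvature is needed, and for $d\ge3$ no bound on the individual principal curvatures. We shall see that for $K=0$ the number $\gamma^*$ is also the least upper bound of the mean curvature in the sense of distributions. For a $C^{1,1}$ boundary it is therefore the essential supremum used in Ref.~\cite{KP}.}
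\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem \ref{t:main}}\label{s:proof}

All functions are real, $\|\cdot\|$ is the $L^2$ norm, and $C$ denotes positive constants independent of $\beta$. Restrictions of functions from $C_0^\infty(\R^d)$ form a core of $q_\beta$. To prove $\lambda_j\ge\Lambda$ it thus suffices to check $q_\beta[f]\ge\Lambda\|f\|^2$ on a subspace of this core of codimension at most $j-1$. We repeatedly use the IMS formula
\begin{equation}\label{IMS}
q_\beta[f]=\sum_iq_\beta[\chi_if]-\int_\Omega\sum_i|\nabla\chi_i|^2f^2\,\d x\quad\text{if }\ \sum_i\chi_i^2=1\,.
\end{equation}
We begin with the trial functions.

\begin{lemma}\label{l:trial}
Let $\gamma(x_0)>h$, and let $B$ be a ball centered at $x_0$. For all large $\beta$ there is an $f\in C_0^\infty(B)$ with $q_\beta[f]<-(\beta^2+h\beta)\|f\|^2$.
\end{lemma}
\emph{Proof:} Take a touching domain $D$ with mean curvature larger than $h$ at $x_0$. After a small quadratic enlargement of $D$, the point $x_0$ is the only nearby common point of $\partial D$ and $\overline\Omega$. Let $t$ be the signed distance from $\partial D$, positive in $D$, and put $X=-\nabla t$. Shrinking $B$, we may suppose that $t$ is smooth in $B$, that $|X|=1$ and $\dv X\ge h'>h$ there, and that $t>0$ on $\overline\Omega\cap B\setminus\{x_0\}$.

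Let $\chi\in C_0^\infty(B)$ equal one near $x_0$, and put $f=\chi\e^{-\beta t}$. For some $\delta>0$ we have $t\ge2\delta$ on $\overline\Omega\cap\mathrm{supp}\,\nabla\chi$, while $\|f\|^2\ge C^{-1}\e^{-2\beta\delta}$. The divergence theorem and the bound $X\cdot n\le1$ for the outer normal $n$ give
\begin{eqnarray*}
q_\beta[f]+\beta^2\|f\|^2&=&\|\nabla f-\beta fX\|^2+\beta\int_\Omega X\cdot\nabla(f^2)\,\d x-\beta\int_\Gamma f^2\,\d\sigma\\
&\le&\|\e^{-\beta t}\nabla\chi\|^2-\beta h'\|f\|^2\ \le\ \big(C\e^{-2\beta\delta}-\beta h'\big)\|f\|^2,
\end{eqnarray*}
which proves the claim. \hfill$\Box$

\medskip

To get a lower bound we need the curvature inequality in an integral form. We write $A(p)=p/\sqrt{1+|p|^2}$, so that a smooth domain $\{z>\psi(y)\}$ has the mean curvature $\dv A(\nabla\psi)$. The next lemma is of a known type \cite{JJ}; we include the short proof.

\begin{lemma}\label{l:weak}
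Suppose that, in a chart, $\gamma\le h$ on the part of the graph above an open set $U\subset\{|y|<r\}$. Then
\begin{equation}\label{weak}
-\int A(\nabla\phi)\cdot\nabla\eta\,\d y\le h\int\eta\,\d y
\end{equation}
holds for every Lipschitz $\eta\ge0$ vanishing outside $U$.
\end{lemma}
\emph{Proof:} Passing to $(\eta-\delta)_+$ and mollifying, we may take $\eta\in C_0^\infty(U)$. Put
\[
\phi_\eps(y)=\min_{y'}\Big\{\phi(y')+\frac{|y-y'|^2}{2\eps}\Big\}\,.
\]
This function is $L$-Lipschitz, $D^2\phi_\eps\le\eps^{-1}I$, and any minimizer satisfies $|y-y'|\le2L\eps$. By Alexandrov's theorem \cite[Sec.~6.4]{EG}, $\phi_\eps$ has a second-order Taylor expansion at almost every $y$, its Hessian being the density of the absolutely continuous part of $D^2\phi_\eps$. At such a point
\[
\phi(y'+\xi)\ge\phi_\eps(y+\xi)-\frac{|y-y'|^2}{2\eps}\,,\quad\text{with equality for }\xi=0\,.
\]
Hence the Taylor polynomial of the right-hand side, diminished by $\delta|\xi|^2$, touches $\phi$ from below at $y'$ for any $\delta>0$. For small $\eps$ this yields $\mathrm{tr}\,(A'(\nabla\phi_\eps)D^2\phi_\eps)\le h$ a.e.\ on $\mathrm{supp}\,\eta$.

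The gradients and Hessians of the mollifications $\psi$ of $\phi_\eps$ converge a.e., and $\dv A(\nabla\psi)\le(d-1)/\eps$ because $0\le A'\le I$. Integration by parts and Fatou's lemma thus give \eqref{weak} for $\phi_\eps$.

Finally, let $\phi$ and $\phi_\eps$ be differentiable at $y$. Then $\nabla\phi_\eps(y)=(y-y')/\eps$ minimizes $\frac12|p|^2-\nabla\phi(y)\cdot p+o(1)$ over $|p|\le2L$. Hence $\nabla\phi_\eps\to\nabla\phi$ a.e.\ along any sequence $\eps\to0$, and \eqref{weak} follows by dominated convergence. \hfill$\Box$

\begin{lemma}\label{l:calib}
Assume \eqref{weak} in $U$. Let $\phi_0\ge\phi$ be Lipschitz and $G=\{y\in U,\ \phi(y)<z<\phi_0(y)\}$. If $f$ is Lipschitz and $\eta(y)=\int_{\phi(y)}^{\phi_0(y)}f^2\,\d z$ vanishes on $\partial U$, then for every $\beta>0$
\begin{equation}\label{calib}
\int_G\big(|\nabla f|^2+(\beta^2+h\beta)f^2\big)\,\d x\ge\beta\int_{z=\phi}f^2\,\d\sigma-\beta\int_{z=\phi_0}f^2\,\d\sigma\,,
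\end{equation}
the surface integrals being taken above $U$. In particular,
\begin{equation}\label{local}
q_\beta[f]\ge-(\beta^2+h\beta)\|f\|^2
\end{equation}
if $f$ lives in $Z^+$ and its support is a compact subset of $Z\cap\{y\in U\}$.
\end{lemma}
\emph{Proof:} Put $W=\sqrt{1+|\nabla\phi|^2}$ and $X(y,z)=(\nabla\phi(y),-1)/W(y)$. We have
\[
\nabla\eta=\int_\phi^{\phi_0}\nabla_y(f^2)\,\d z+f^2(y,\phi_0)\nabla\phi_0-f^2(y,\phi)\nabla\phi\,,
\]
and therefore
\[
\int_GX\cdot\nabla(f^2)\,\d x=\int_U\Big(A(\nabla\phi)\cdot\nabla\eta+Wf^2(y,\phi)-\frac{1+\nabla\phi\cdot\nabla\phi_0}{W}f^2(y,\phi_0)\Big)\d y\,.
\]
The first term on the right contributes at least $-h\int_Gf^2$, and the fraction does not exceed $\sqrt{1+|\nabla\phi_0|^2}$. Since $|X|=1$ implies $|\nabla f|^2+\beta^2f^2\ge\beta X\cdot\nabla(f^2)$, we obtain \eqref{calib}. The choice $\phi_0=(L+1)r$ gives \eqref{local}. \hfill$\Box$

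\medskip

Comparing \eqref{local} with Lemma~\ref{l:trial}, we see that conversely \eqref{weak} implies $\gamma\le h$ above $U$. The two notions of a curvature bound are thus equivalent. This allows us to remove isolated points.

\begin{lemma}\label{l:remove}
If $x\in\Gamma$ is not a convex corner and $\gamma\le h$ in a punctured neighborhood of $x$, then $\gamma(x)\le h$.
\end{lemma}
\emph{Proof:} In the chart at $x$, the inequality \eqref{weak} holds in $U\setminus\{0\}$ for a small ball $U$, and we have to extend it to $U$. If $d\ge3$, we multiply $\eta$ by cut-off functions which vanish for $|y|<\eps$ and whose gradients have $L^1$ norm $\OO(\eps^{d-2})$. If $d=2$, the function $A(\phi')-hy$ is nonincreasing on either side of zero, so the limits $\phi'(0\pm)$ exist. As $x$ is not a convex corner, $\phi'(0+)\le\phi'(0-)$. The function is then nonincreasing in the whole of $U$, which is \eqref{weak}. \hfill$\Box$

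\begin{lemma}\label{l:global}
Let $F\subset\R^d$ be closed, possibly empty, let $\gamma\le h$ on $\Gamma\setminus F$, and let $\delta>0$. There is a $C=C(d,r,L,\delta)$ such that
\[
q_\beta[f]\ge-(\beta^2+h\beta+C)\|f\|^2
\]
for all $\beta>|h|$ and all $f\in C_0^\infty(\R^d)$ vanishing in the $\delta$-neighborhood of $F$.
\end{lemma}
\emph{Proof:} Apply \eqref{IMS} with a periodic partition whose members are supported in balls $B_i$ of radius $\rho=\min\{r,\delta\}/(10+10L)$. Split each $\chi_if$ further according to the connected components of $\Omega\cap B_i$. A piece with zero trace has a nonnegative form. Any other piece is nonzero at some $x\in\Gamma$ with $\mathrm{dist}(x,F)\ge\delta$. It then lives in the set $Z^+$ of the chart at $x$, above $U=\{|y|<3\rho\}$, where the graph does not meet $F$. By Lemmata~\ref{l:weak} and~\ref{l:calib} it satisfies \eqref{local}, and it remains to sum up. \hfill$\Box$

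\medskip

We can now collect the results. Suppose that $K<\infty$ and $h<\gamma^*$. By Lemma~\ref{l:remove} there are infinitely many points with $\gamma>h$. Lemma~\ref{l:trial}, applied in disjoint balls around $j$ of them, gives $\lambda_j<-\beta^2-h\beta$ for large $\beta$. Hence
\begin{equation}\label{upper}
\limsup_{\beta\to\infty}\frac{\lambda_j+\beta^2}{\beta}\le-\gamma^*\quad\text{for every }j\,.
\end{equation}
If $K=0$ and $\gamma^*<\infty$, Lemma~\ref{l:global} with $F=\emptyset$ yields \eqref{lower}. This proves \eqref{main} for $K=0$, in particular for all $d\ge3$. The case $K>0$ is completed in the next section.

To prove the last claim of the theorem, take $h\in(\gamma_\infty,\gamma^*)$ and a closed ball $F$ outside which $\gamma\le h$. Use \eqref{IMS} with two functions, where $\chi_0$ is compactly supported and equals one near $F$. By the compactness of the local Sobolev embedding, $q_\beta[\chi_0f]\ge0$ on a subspace of finite codimension. The other term is covered by Lemma~\ref{l:global}. Hence $\inf\sigma_\mathrm{ess}(H_\beta)\ge-\beta^2-h\beta-C$, and by \eqref{main} each $\lambda_j$ eventually lies below this value.

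%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Convex corners}\label{s:corner}

Here $d=2$. For $\theta\in(0,\frac\pi2)$ let $\Sigma=\{|x_2|<x_1\tan\theta\}$, and let $T_\theta$ be the Robin Laplacian in $\Sigma$ with $\beta=1$ and the form $t_\theta$. We use the following known fact: $\sigma_\mathrm{ess}(T_\theta)=[-1,\infty)$, and the discrete spectrum consists of the simple eigenvalues
\begin{equation}\label{ursell}
-\frac1{\sin^2((2n-1)\theta)}\,,\quad n=1,\dots,\kappa(\theta)\,.
\end{equation}
These are Ursell's edge waves; the statement follows from Refs.~\cite{KMZ,KhP} and is given in this form in Ref.~\cite[Sec.~2.1]{P26}. We also need information about the threshold, cf.~Ref.~\cite{KMZ}, which we derive from \eqref{ursell}.

\begin{lemma}\label{l:threshold}
The number $-1$ is not an eigenvalue of $T_\theta$.
\end{lemma}
\emph{Proof:} Suppose that $T_\theta G=-G$ and $\|G\|=1$. The dilated function $G^\rho(x)=G(\rho x)$ solves the Robin problem with the parameter $\rho$ and the eigenvalue $-\rho^2$. Testing the two equations against each other gives $\int_{\partial\Sigma}GG^\rho=(1+\rho)\int_\Sigma GG^\rho$ for $\rho\ne1$. Letting $\rho\to1$, we find $\int_{\partial\Sigma}G^2=2$, and hence $\|\nabla G\|=1$.

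Integration in $x_1$ yields $\sin\theta\int_{\partial\Sigma}G^2=-2\int_\Sigma G\,\partial_1G$, so $\|\partial_1G\|\ge\sin\theta$. Equality would force $G=\e^{-x_1\sin\theta}g(x_2)$ with $g''=g\cos^2\theta$, and no such nonzero function lies in $L^2(\Sigma)$. Consequently, $\|\partial_2G\|<\cos\theta$.

Now let $\tan\theta'=\tan\theta/(1+\eps)$ with a small $\eps>0$. Scaling $x_2$ shows that $T_{\theta'}$ is unitarily equivalent to the operator in $L^2(\Sigma)$ with the form
\[
\|\partial_1f\|^2+(1+\eps)^2\|\partial_2f\|^2-\sqrt{(1+\eps)^2\cos^2\theta+\sin^2\theta}\int_{\partial\Sigma}f^2\,\d\sigma\,.
\]
Its value at $G$ is $-1-2\eps(\cos^2\theta-\|\partial_2G\|^2)+\OO(\eps^2)$. Consider it on the span of $G$ and the $\kappa=\kappa(\theta)$ eigenfunctions belonging to \eqref{ursell}. The off-diagonal matrix elements are $\OO(\eps)$, so the $(\kappa+1)$-th min-max value of $T_{\theta'}$ is at most $-1-\eps/C$. By \eqref{ursell}, however, this value equals $-1$ if $(2\kappa+1)\theta>\frac\pi2$, and $-1+\OO(\eps^2)$ if $(2\kappa+1)\theta=\frac\pi2$. This is a contradiction. \hfill$\Box$

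\medskip

Next we treat a model corner. Consider two arcs which issue from the origin at the angle $2\theta$ and have the same constant curvature $c\in\R$ with respect to the region between them. Let $D$ be the part of this region inside a small disc centered at the origin. Let $q_\beta^D$ be the form with the Robin condition on the arcs and the Dirichlet condition on the rest of $\partial D$.

\begin{lemma}\label{l:model}
The $(\kappa(\theta)+1)$-th eigenvalue of $q^D_\beta$ is at least $-\beta^2-c\beta-o(\beta)$.
\end{lemma}
\emph{Proof:} The domain $D$ is symmetric with respect to its bisector. In each half we use the normal coordinates $(s,u)$ of the adjacent arc, with the area element $(1-cu)\,\d s\,\d u$. The bisector is a smooth curve $s=s_0(u)$ with $s_0'(u)=\cot\theta+\OO(u)$. Put $t=s-s_0(u)+u\cot\theta$, and regard $(t,u)$ as Cartesian coordinates in the corresponding half of $\Sigma$, with $u$ the distance from the side. The two maps agree on the bisector, which they send to the bisector $\BB$ of $\Sigma$.

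For $f$ in the form domain, let $F$ be the function $(1-cu)^{1/2}f$ transplanted to $\Sigma$ and extended by zero. Then $\|F\|=\|f\|$ and
\[
\int_D|\nabla f|^2=\int_\Sigma\bigg[\frac{F_t^2}{(1-cu)^2}+\Big(F_u+\OO(u)F_t+\frac{cF}{2(1-cu)}\Big)^2\bigg]\,.
\]
We expand the square and integrate the term containing $FF_u$ by parts. With $\alpha=\beta+\frac c2$ and $G(x)=\alpha^{-1}F(x/\alpha)$ this gives
\begin{equation}\label{compare}
\big|q_\beta^D[f]-\alpha^2t_\theta[G]\big|\le C\alpha\Big(\|G_t\|\,\|u\nabla G\|+\int_\BB G^2\Big)+C\|G\|^2.
\end{equation}

Suppose that the claim fails. Then, for some $\delta>0$ and along a sequence $\beta\to\infty$, there are $\kappa(\theta)+1$ eigenvalues below $-\alpha^2-\delta\alpha$. A corresponding normalized eigenfunction $f$ with eigenvalue $\lambda$ satisfies $\|\nabla f\|\le C\beta$ by the trace inequality. Testing its equation with $u^2f$ gives
\[
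\|\nabla(uf)\|^2+|\lambda|\,\|uf\|^2=1\,,
\]
since $|\nabla u|=1$ and $u=0$ on the arcs. Choose a normalized combination $f$ of these eigenfunctions for which $G$ is orthogonal to the $\kappa(\theta)$ eigenfunctions of $T_\theta$. The above bounds show that $G$ and $uG$ stay bounded in $H^1(\Sigma)$, and \eqref{compare} yields
\begin{equation}\label{contra}
0\le\alpha\big(t_\theta[G]+1\big)\le-\delta+C\Big(\|G_t\|+\int_\BB G^2+\alpha^{-1}\Big)\,.
\end{equation}

In particular, $t_\theta[G]+1\to0$. The form of $T_\theta+1$ is nonnegative on the orthogonal complement of the eigenfunctions. By the Schwarz inequality for this form, every weak $H^1$ limit point of $G$ lies in $\ker(T_\theta+1)$. Hence $G\rightharpoonup0$ by Lemma~\ref{l:threshold}. The trace on bounded parts of $\BB$ is compact, and $\int_\BB u^2G^2\le C$ controls the rest, so $\int_\BB G^2\to0$. Integrating by parts in each half of $\Sigma$, we finally get
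\[
\|G_t\|^2\le\|\nabla G+G\nabla u\|^2=t_\theta[G]+1+2\cos\theta\int_\BB G^2\to0\,.
\]
The right-hand side of \eqref{contra} thus tends to $-\delta$, which is impossible. \hfill$\Box$

\medskip

\noindent\emph{Proof of \eqref{main} for $j\le K$:} In the chart at a convex corner, $\phi_\beta(y)=\beta\phi(y/\beta)$ converges locally uniformly to a function $\phi_\infty$ whose epigraph is the tangent sector, and $\phi_\beta'\to\phi_\infty'$ weakly-$*$ in $L^\infty$. Identify this sector with $\Sigma$. By \eqref{ursell} there is a space of functions $G\in C_0^\infty(\R^2)$ whose restrictions to $\Sigma$ have dimension $\kappa(\theta)$ and satisfy $t_\theta[G]\le-(1+2\delta)\|G\|^2$ for some $\delta>0$.

We use the trial functions $f(x)=G(\beta x)$. After scaling, the volume integrals converge to those over $\Sigma$. The length element is at least $(1+\phi_\beta'\phi_\infty')(1+\phi_\infty'^2)^{-1/2}\d y$, and with this weight the boundary integrals converge to those over $\partial\Sigma$. The convergence is uniform on our finite-dimensional space, so $q_\beta[f]\le-(1+\delta)\beta^2\|f\|^2$ for large $\beta$. Functions attached to different corners have disjoint supports. Hence $\limsup\lambda_j/\beta^2<-1$ for every $j\le K$. \hfill$\Box$

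\medskip

\noindent\emph{Proof of \eqref{main} for $j>K$:} In view of \eqref{upper} we may suppose that $c:=\gamma^*<\infty$, and we have to show that $\lambda_{K+1}\ge-\beta^2-c\beta-o(\beta)$. Take the chart at one of the finitely many convex corners. By Lemma~\ref{l:weak}, $A(\phi')-cy$ is nonincreasing on either side of zero. Define $\phi_0$ near zero by
\[
\phi_0(0)=0\,,\qquad A(\phi_0'(y))=A(\phi'(0\pm))+cy\quad\text{for }\pm y>0\,.
\]
Then $\phi_0\ge\phi$, and the epigraph of $\phi_0$ is locally a model corner $D$ with the same angle and the curvature $c$.

Apply \eqref{calib} with $U=\{0<|y|<\rho\}$, noting that $\eta(0)=0$. For $f$ supported near the corner it gives
\[
q_\beta[f]+(\beta^2+c\beta)\|f\|^2\ge q_\beta^D[f]+(\beta^2+c\beta)\|f\|^2_{L^2(D)}\,.
\]
By Lemma~\ref{l:model}, the right-hand side is at least $-o(\beta)\|f\|^2$ once $\kappa(\theta)$ linear conditions are imposed on $f$. Now use \eqref{IMS} with one cut-off function at each corner and one more which vanishes near all of them. Lemma~\ref{l:global} applies to the last piece. The required bound follows on a subspace of codimension at most $K$, and Theorem~\ref{t:main} is proved. \hfill$\Box$

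%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Effective operator on the boundary}\label{s:eff}

We now turn to the remainder. In addition to (i) and (ii) we assume one of the following:
\begin{enumerate}[(a)]
\setlength{\itemsep}{-3pt}
\item $d=2$, $K=0$, and $\gamma^*<\infty$,
\item $d\ge2$ and $\Gamma$ is $C^{1,1}$ with bounded principal curvatures $k_1,\dots,k_{d-1}$.
\end{enumerate}
In case (a) we parametrize each component of $\Gamma$ by the arc length $s$, with $\Omega$ on the left, and denote by $\vartheta$ the angle of the tangent. In a chart, \eqref{weak} reads $\d(\sin\vartheta)\le\gamma^*\cos\vartheta\,\d s$, where $\cos\vartheta\ge(1+L^2)^{-1/2}$. Hence $\vartheta$ has locally bounded variation, it can only jump downwards, and $\d\vartheta\le\gamma^*\d s$ by the chain rule. We put
\[
\begin{array}{lll}
\mu:=\gamma^*\d s-\d\vartheta\,,&Q:=(\gamma^*)^2&\text{in case (a)},\\[.3em]
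\mu:=\big(\gamma^*-\sum_ik_i\big)\,\d\sigma\,,\quad&Q:=\sum_ik_i^2\quad&\text{in case (b)}.
\end{array}
\]
In both cases $\mu$ is a nonnegative measure. In case (a) it is uniformly bounded on arcs of length $r$, and its atoms are the concave corners. Let $S_\beta=-\Delta_\Gamma+\beta\mu-\frac12Q$ be the operator in $L^2(\Gamma)$ associated with the form
\[
\int_\Gamma\Big(|\nabla_\Gamma v|^2-\frac12Qv^2\Big)\d\sigma+\beta\int_\Gamma v^2\,\d\mu\,,\quad v\in H^1(\Gamma)\,,
\]
and let $E_j=E_j(\beta)$ be its min-max values.

\begin{theorem}\label{t:eff}
Write $\lambda_j(\beta)=-\beta^2-\gamma^*\beta+E_j(\beta)+R_j(\beta)$, and fix $\delta\in(0,1)$. There is a constant $C$, independent of $j$ and $\beta$, such that for all large $\beta$
\[
\begin{array}{ll}
|R_j|\le C\beta^{-1}(1+|E_j|)^{3/2}\quad&\text{for all $j$, in case (a)},\\[.3em]
|R_j|\le C\beta^{-1}(1+|E_j|)&\text{for all $j$ with $E_j\le\delta\beta^2$, in case (b)}.
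\end{array}
\]
For a fixed $j$ we have $E_j=o(\beta)$. Thus $R_j=o(\beta^{-1/2})(1+|E_j|)$ in case (a), and $R_j=o(1)$ in case (b).
\end{theorem}

\begin{remark}
{\rm In the setting of \eqref{EM} the curvature is $C^2$ and attains its maximum. Then $E_j=\OO(\beta^{1/2})$, and the error is $\OO(\beta^{-1/2})$. For $C^\infty$ planar domains the contribution $-\frac12\gamma^2$ is known from Refs.~\cite{HK17,HK22}. The point here is the low regularity and the size of the error.}
\end{remark}

\noindent\emph{Proof:} We write $c=\gamma^*$, $c_0=1+\frac12\sup Q$, and $V=c_0-\frac12Q\ge1$. We shall compare the form
\[
p[f]=q_\beta[f]+(\beta^2+c\beta+c_0)\|f\|^2
\]
with the form $\tilde s$ of $S_\beta+c_0\ge1$.

\smallskip
\emph{Step 1: coordinates.} In case (b) let $\tau$ run through $\Gamma$, and put $\d\tau=\d\sigma$, $\ell=1$, and $m=c-\sum_ik_i$. In case (a) we use the parameter $\tau$ given by $\d\tau=\d s+\d\mu$. Each atom of $\mu$ is opened into an interval on which $s$ is constant and $\vartheta$ is linear. We put $\ell=\dot s$ and $m=1-\dot s$, so that $\dot\vartheta=c\ell-m$. In both cases $\ell\,\d\tau$ and $m\,\d\tau$ project to $\d\sigma$ and $\mu$, respectively.

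Let $x(\tau)$ be the boundary point and $\nu(\tau)$ the inner normal, which in case (a) equals $(-\sin\vartheta,\cos\vartheta)$. Put $\Phi(\tau,u)=x(\tau)+u\nu(\tau)$. The chart functions satisfy $D^2\phi\le CI$ uniformly, so for a small $a>0$ each open ball of radius $2a$ centered at $\Phi(\tau,2a)$ lies in $\Omega$. Conversely, the normal of any inner ball touching $\Gamma$ is one of the $\nu(\tau)$. Hence $\Phi$ is a locally Lipschitz bijection of $\{0<u<a\}$ onto the $a$-neighborhood of $\Gamma$ in $\Omega$, and $u$ is the distance from $\Gamma$. The nearest-point projection is Lipschitz in this neighborhood \cite[Thm.~4.8]{Fe}.

The Jacobian of $\Phi$ is $J=(1-cu)\ell+um$ in case (a), and $J=\prod_i(1-uk_i)$ in case (b). In both cases
\[
J_u+cJ=\omega m-\big(uQ+\OO(u^2)\big)\ell\,,\qquad\omega=1+\OO(u)\,,
\]
where $\omega=1+cu$ in case (a) and $\omega=J$ in case (b). We take $a$ so small that $\omega\ge\frac12$ and $J\ge\frac12\ell$.

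\smallskip
\emph{Step 2: transformation of the form.} Let $\d P=N\e^{-2\beta u}\d u$ be a probability measure on $(0,a)$. We write $\bar g=\int g\,\d P$ and $\langle g\rangle=\int\bar g\,\d\tau$, and we denote the norm of $L^2(P)$ by $|\cdot|_P$. Let $f=N^{1/2}\e^{-\beta u}g$ be Lipschitz, compactly supported, and zero near and beyond $u=a$. Then $\|f\|^2=\langle g^2J\rangle$, and integration by parts in $u$ gives
\[
q_\beta[f]+(\beta^2+c\beta)\|f\|^2=\big\langle g_u^2J+\mathcal T+\beta(J_u+cJ)g^2\big\rangle\,.
\]
Here $\mathcal T=g_\tau^2/J$ in case (a), and $\mathcal T=(1+\OO(u))|\nabla_\Gamma g|^2$ in case (b). We introduce the nonnegative forms
\[
b_\perp=\langle g_u^2J\rangle\,,\qquad b_\parallel=\langle\mathcal T+\beta\omega g^2m+Vg^2\ell\rangle\,,\qquad b=b_\perp+b_\parallel\,.
\]

For a fixed $\tau$, integration of $(ug^2)_u$ and $(u^2g^2)_u$ against $P$ yields
\begin{equation}\label{oneD1}
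\beta\int ug^2\,\d P=\frac12|g|_P^2+\int ugg_u\,\d P\,,\qquad \beta|ug|_P\le|g|_P+a|g_u|_P\,.
\end{equation}
We also have
\begin{equation}\label{oneD2}
\int ug^2\,\d P\le\frac{|g|_P^2}\beta+\frac1{\beta^2}\int ug_u^2\,\d P\,,\qquad |g|_P^2\le\bar g^2+\frac{|g_u|_P^2}{\beta^2}\,.
\end{equation}
The first of these follows from \eqref{oneD1}. The second holds because the first positive Neumann eigenvalue of $-\partial_u^2+2\beta\partial_u$ on $(0,a)$ is $\beta^2+\pi^2/a^2$.

Note that $\langle g^2m\rangle\le2b/\beta$ and $\langle(g^2+g_u^2)\ell\rangle\le2b$. By \eqref{oneD1}, replacing $\beta uQ$ with $\frac12Q$ and dropping $\beta\,\OO(u^2)$ costs at most $Cb/\beta$. The same is true for replacing $c_0\langle g^2J\rangle$ with $c_0\langle g^2\ell\rangle$. Thus
\begin{equation}\label{pb}
|p[f]-b|+\langle u^2g^2J\rangle\le C\beta^{-1}b\,.
\end{equation}
Let $w\in L^2(\Gamma)$ be the function defined $\sigma$-a.e.\ by $\bar g$. From \eqref{oneD2} we get
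\begin{equation}\label{norm}
\|f\|^2\le\Big(1+\frac C\beta\Big)\|w\|^2+\frac1{\beta^2}\times\left\{\begin{array}{ll}Cb&\text{in case (a)},\\[.2em] (1+C_1a+C/\beta)\,b_\perp&\text{in case (b)},\end{array}\right.
\end{equation}
with $C_1$ independent of $a$. In case (a) we have used $\langle ug^2m\rangle\le\beta^{-1}\langle g^2m\rangle+\beta^{-2}b_\perp$.

\smallskip
\emph{Step 3: upper bound.} Take $g=v(x(\tau))\chi(u)$, where $v$ is Lipschitz and compactly supported on $\Gamma$, and the cut-off $\chi$ equals one for $u\le a/2$ and zero near $u=a$. Such $v$ form a core of $\tilde s$. In case (a) we have $\mathcal T\le v'^2\ell^2/J\le v'^2\ell/(1-cu)$. Since $\int u\,\d P\le(2\beta)^{-1}$ and $P(u>a/2)\le C\e^{-\beta a}$, in both cases
\[
b\le(1+C/\beta)\,\tilde s[v]\,,\qquad\|f\|^2\ge(1-C/\beta)\|v\|^2.
\]
By \eqref{pb} and the min-max principle, $R_j\le C\beta^{-1}(E_j+c_0)$ for all $j$.

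\smallskip
\emph{Step 4: the longitudinal estimate.} Let $M\ge1$, and suppose that $w$ lies in the spectral subspace of $S_\beta+c_0$ for the interval $[M,\infty)$. We claim that
\begin{equation}\label{key}
M\|w\|^2\le(1+C\eps)\,b_\parallel\,,\qquad\eps:=\left\{\begin{array}{ll}\sqrt M/\beta&\text{in case (a)},\\ 1/\beta&\text{in case (b)}.\end{array}\right.
\end{equation}
In case (b), the Schwarz inequality in $L^2(P)$ gives $\tilde s[w]\le(1+C/\beta)b_\parallel$, which suffices.

In case (a) the function $w$ may jump at the corners, so we argue by duality. Now $V=1$. Put $v=(S_\beta+c_0)^{-1}w$, so that
\[
\tilde s[v]\le M^{-1}\|w\|^2,\qquad\d v'=(v-w)\,\d s+\beta v\,\d\mu\,.
\]
Let $\xi(\tau)$ be the function $v'$, interpolated linearly across the intervals that represent atoms. It is locally absolutely continuous, with $\dot\xi=(v-w)\ell+\beta vm$. We multiply this equation by $\bar g$, integrate by parts, and use the Schwarz inequality:
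\[
\|w\|^4=\langle\xi g_\tau+\beta vgm+vg\ell\rangle^2\le b_\parallel\,\langle\xi^2J+\beta\omega^{-1}v^2m+v^2\ell\rangle\,.
\]
The last factor is at most $(1+C/\beta)\tilde s[v]+\beta^{-1}\int\xi^2m\,\d\tau$. Hence \eqref{key} will follow from
\begin{equation}\label{flux}
\int\xi^2m\,\d\tau\le CM^{-1/2}\|w\|^2.
\end{equation}

To prove this, cut $\Gamma$ into closed arcs $I$ of lengths between $\rho/2$ and $\rho$, where $\rho=rM^{-1/2}/10$. Let $I'$ be the union of $I$ and its two neighbors. Let $\zeta\ge0$ be supported in $I'$, equal to one on $I$, with $\zeta\le1$ and $|\zeta'|\le2/\rho$. Test the equation for $v$ with $\zeta v(v^2+t)^{-1/2}$, drop the nonnegative term containing $v'^2$, and let $t\to0$. This gives
\[
\int_I|v|\,\d s+\beta\int_I|v|\,\d\mu\le\int_{I'}\Big(|w|+\frac2\rho|v'|\Big)\d s\,.
\]
The variation of $\xi$ over the parameters belonging to $I$, and also the mean of $|v'|$ on $I$, are therefore at most twice the right-hand side. Consequently,
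\[
\sup_I\xi^2\le C\int_{I'}(\rho w^2+\rho^{-1}v'^2)\,\d s\,.
\]
We multiply by $\mu(I)\le C$, sum over $I$, and use $\|v'\|^2\le M^{-1}\|w\|^2$. This proves \eqref{flux}.

\smallskip
\emph{Step 5: lower bound.} Fix $\delta'\in(\delta,1)$, and take $a$ so small that $\delta'(1+C_1a)<1$. Let $1\le M\le\min\{E_j+c_0,\delta'\beta^2\}$. For $f\in C_0^\infty(\R^d)$ put $f_i=\chi_i(u)f$, where $\chi_1^2+\chi_2^2=1$, and $\chi_1$ equals one for $u\le a/2$ and zero near and beyond $u=a$. Let $g$, $w$ and $b$ refer to $f_1$.

The localization error in \eqref{IMS} is at most $C\langle u^2g^2J\rangle+C\|f_2\|^2$, and $q_\beta[f_2]\ge0$. By \eqref{pb},
\[
p[f]\ge(1-C/\beta)\,b+(\beta^2-C\beta)\|f_2\|^2.
\]
At most $j-1$ linear conditions on $f$ put $w$ into the spectral subspace of Step~4. Then \eqref{norm} and \eqref{key} give $M\|f_1\|^2\le(1+C\eps)b$. Here we use $M/\beta^2=\eps^2\le\eps$ in case (a), and the choice of $a$ in case (b). Hence
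\begin{equation}\label{final}
\lambda_j+\beta^2+c\beta+c_0\ge(1-C\eps)M\,.
\end{equation}

The choice $M=E_j+c_0$ gives the required lower bounds on $R_j$ whenever $E_j+c_0\le\delta'\beta^2$. For larger $E_j$ in case (a), the choice $M=1$ gives $-R_j\le E_j+c_0\le C\beta^{-1}(E_j+c_0)^{3/2}$. Finally, for a fixed $j$ we take $M=\min\{E_j+c_0,\beta\}$ in \eqref{final}, and Theorem~\ref{t:main} shows that $E_j=o(\beta)$. \hfill$\Box$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sharpness of the results}\label{s:ex}

We conclude with three examples. They concern the error in Theorem~\ref{t:eff}(b), the rate of convergence in \eqref{main}, and the Lipschitz hypothesis.

\begin{example}
{\rm In the unit disc the negative eigenvalues are $-k^2$, where $kI_n'(k)/I_n(k)=\beta$. The Bessel equation gives, for a fixed $n$,
\[
\frac{kI_n'(k)}{I_n(k)}=k-\frac12+\frac{4n^2-1}8\Big(\frac1k+\frac1{k^2}\Big)+\OO(k^{-3})\,,
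\]
and therefore
\[
-k^2=-\beta^2-\beta+\Big(n^2-\frac12\Big)+\frac{n^2-\frac14}{\beta}+\OO(\beta^{-2})\,.
\]
The eigenvalues of $S_\beta$ are $n^2-\frac12$. The bound $C\beta^{-1}(1+|E_j|)$ is thus of the optimal order in both $\beta$ and $E_j$.}
\end{example}

\begin{example}
{\rm Let $\Gamma$ be a closed $C^2$ curve whose curvature has a single maximum, at $s=0$. Suppose that $\gamma^*-\gamma(s)=h(|s|)$ near that point, with $h$ continuous and strictly increasing. The Poincar\'e inequality on $|s|<2\rho$ shows that
\[
E_1+c_0\ge C^{-1}\min\{\rho^{-2},\beta h(\rho)\}\quad\text{for small }\rho\,.
\]
Taking $\rho=\beta^{-1/2}$ and using Theorem~\ref{t:eff}, we find that the quotient in \eqref{main} exceeds its limit by at least $C^{-1}h(\beta^{-1/2})-\OO(\beta^{-1})$. Since $h$ may tend to zero arbitrarily slowly, \eqref{main} admits no general rate of convergence.}
\end{example}

\begin{example}
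{\rm Theorem~\ref{t:main} can fail if there is a single point at which $\Gamma$ is not a graph. Let $\Omega=\{(x',x'')\in\R^2\times\R^2:\ |x'|<|x''|\}$. Away from the origin its boundary is smooth and minimal. No smooth domain touches it from outside at the origin, because $\Omega=-\Omega$ is an open cone. Hence $\gamma^*=0$.

In the variables $s=(|x''|+|x'|)/\sqrt2$ and $u=(|x''|-|x'|)/\sqrt2$ the volume element is proportional to $(s^2-u^2)\,\d s\,\d u$, where $0<u<s$. For $f=v(s)\e^{-u}$ with $v\in C_0^\infty(1,\infty)$, the quantity $q_1[f]+\|f\|^2$ is a positive multiple of
\[
\int_1^\infty\!\!\int_0^s\e^{-2u}\big((s^2-u^2)v'^2-2uv^2\big)\,\d u\,\d s\le\int_1^\infty\Big(\frac12s^2v'^2-\frac14v^2\Big)\d s\,.
\]
The infimum of $\int s^2v'^2/\int v^2$ is the Hardy constant $\frac14$, so the right-hand side can be made negative. Thus $\lambda_1(1)<-1$. By scaling, $\lambda_1(\beta)=\beta^2\lambda_1(1)$, and the limit in \eqref{main} is $-\infty$ instead of zero.}
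\end{example}

\end{document}
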